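# Mean-field behavior of lattice trees and lattice animals in dimensions $d\ge 13$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the infrared bound for nearest-neighbor lattice trees and lattice animals on $\mathbb Z^d$ for every $d\ge13$. Fitzner and van der Hofstad obtained it for $d\ge16$ and $d\ge17$, respectively, by a computer-assisted proof. Our argument has three ingredients: (a) a non-backtracking expansion with a Hermitian kernel; (b) a bound on the second moments of its coefficients by unweighted diagrams; and (c) a matrix comparison with an exactly solvable walk. All numerical input is listed in the paper.

## 1 Introduction

### 1.1 Motivation

Lattice trees and lattice animals are the standard lattice models of branched polymers. Their critical behavior is predicted to be mean-field for $d>8$ [10]. Hara and Slade [7] proved this for sufficiently spread-out models, and for the nearest-neighbor models in unspecified high dimensions. The first explicit thresholds, $d\ge16$ for trees and $d\ge17$ for animals, are due to Fitzner and van der Hofstad [5]. Here we lower both to $13$.

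### 1.2 The model

An *animal* is a finite connected subgraph of $\mathbb Z^d$, and a *tree* is an animal without cycles. Write $|A|$ for the number of bonds of $A$. We treat both models together; for the tree model, read "tree" for "animal" throughout. Define

$$G_z(x)=\sum_{A\ni 0,x}z^{|A|},\qquad g=G_z(0),\qquad \chi(z)=\sum_xG_z(x),$$

and let $z_c$ be the radius of convergence of $\chi$. For $k\in[-\pi,\pi]^d$, put $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ and $D=D(k)=d^{-1}\sum_j\cos k_j$. Integrals over $k$ are normalized.

### 1.3 Results

**Theorem 1.1 (Infrared bound).** *Let $d\ge13$. For nearest-neighbor lattice trees and lattice animals there is $C=C(d)$ such that*

$$|\hat G_z(k)|\le \frac{C}{\chi(z)^{-1}+1-D(k)}\qquad(0\le z<z_c).$$

*Moreover, $G_{z_c}$ is square-summable and $|\hat G_{z_c}|\le C/(1-D)$ almost everywhere.*

The theorem gives $G_{z_c}^{*4}(0)<\infty$. This square condition is known to imply $\gamma=1/2$ in the bounded-ratio sense [2, 8].

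**Corollary 1.2.** *For $d\ge13$, both models satisfy the square condition, and $\chi(z)\asymp(z_c-z)^{-1/2}$ as $z\uparrow z_c$.*

The conjectured range is $d\ge9$, and we do not reach it. One of our diagrams is a sixfold convolution, which is finite only for $d>12$.

### 1.4 Relations to the literature

Recent work on branched polymers above dimension eight [3, 9] concerns spread-out models. Hara's pointwise asymptotics for the nearest-neighbor models [6] require $d\ge27$, and we do not address them.

Our expansion is an inclusion–exclusion form of that in [7]. From [4, 5] we take the following ideas: perturbing around non-backtracking walk, counting each one-point function once, extracting short paths from diagrams, and the monotonicity argument in Appendix A.2. The bootstrap goes back to [11], and the resolvent computation in Section 6.2 is of Ihara–Bass type [1]. The new steps are Lemmas 4.2 and 6.1, which remove the need for a bootstrap on weighted diagrams. We do not use the numerical results of [5].

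## 2 Overview of the proof

### 2.1 Lines

Put $s=2d$. Let $g_1$ be the generating function of the animals containing $0$ that avoid a given bond at $0$. When two given bonds at $0$ are avoided we get $g_\parallel$ or $g_\perp$, according as they are collinear or not. Set

$$g_2=\max(g_\parallel,g_\perp),\quad p=zg_2,\quad \mu=(s-1)p,\quad \kappa=\frac1{1-p},\quad \varepsilon=(\kappa p)^2 .$$

Deleting a bond leaves at most two animals. Hence $g\le g_1+zg_1^2$ and $g_1\le g_2+zg_1g_2$. Likewise, the animals containing two given bonds at $0$ have total weight at most $z^2g_1^2g_2$. For $p<1$ it follows, using inclusion–exclusion for the last bound, that

$$g\le\kappa g_1,\qquad g_1\le\kappa g_2,\qquad |g_\parallel-g_\perp|\le\varepsilon g_2. \tag{2.1}$$

Write a directed bond as $e=(e^-,e^+)$ and its reversal as $\bar e$. A *line* is one of the following:

- a point, of weight $1$ (the trivial line);
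- a directed bond, of weight $p$;
- a triple $(e,A,f)$ of weight $g_2z^{|A|+2}$, where $f\ne\bar e$ and $A$ is an animal containing $e^+$ and $f^-$ but neither of the bonds $e,f$. It runs from $e^-$ to $f^+$.

Let $\Gamma(x)$ be the total weight of the lines from $0$ to $x$. We index vectors in $\mathbb C^s$ by the unit vectors $\iota$ of $\mathbb Z^d$, and let $S$ be the all-one vector. Let $\mathbf G_{\iota\iota'}(k)$ be the sum of weight times $e^{ik\cdot x}$ over lines with first bond $(0,\iota)$ and last bond $(x+\iota',x)$, with $x$ arbitrary. Then

$$\hat\Gamma=1+S^*\mathbf GS,$$

and $\mathbf G$ is Hermitian by reversal of lines. Put $R_{\iota\iota'}=\delta_{\iota,-\iota'}e^{ik\cdot\iota}$, so that $R=R^*=R^{-1}$.

### 2.2 Part (a): the expansion

Section 3 defines a matrix $M(k)$ as a signed sum over objects called beads. It also defines three numbers: the total absolute weight $\Xi_0$ of the nontrivial beads, and the mass $\Xi_0^-$ and second moment $\Xi_2^-$ of the negative beads.

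**Proposition 2.1 (Expansion).** *If $z<z_c$, $p<1$ and $\Xi_0<\infty$, then $(R/p-M)\mathbf G=I$. In particular $M$ is Hermitian. Also $\hat G_z=g_2(h+u^T\mathbf Gu')$, where the scalar $h$ and the entries of $u,u'$ have modulus at most $\kappa^2+\Xi_0$.*

### 2.3 Part (b): bounds on the coefficients

Let $z_0<z_c$ solve $\mu(z_0)=1$; the case where there is no solution is treated in Section 2.5. Our bootstrap hypothesis is

$$\mu\le1.048,\qquad 0\le\hat\Gamma(k)\le\Big(1-\frac1s\Big)\frac{1.02+0.22D^2}{1-D}\quad(k\neq0). \tag{H}$$

**Proposition 2.2 (Diagrammatic bounds).** *Let $d\ge13$ and $z\in[z_0,z_c)$. If $z=z_0$ or (H) holds, then*

$$\Xi_0\le0.0625,\qquad \Xi_0^-\le0.0431\,\kappa,\qquad \Xi_2^-\le0.133\,\kappa. \tag{2.2}$$

### 2.4 Part (c): improvement of the bounds

**Proposition 2.3 (Improvement).** *Let $d\ge13$, $z<z_c$ and $1\le\mu\le1.048$, and assume (2.2). Then all inequalities in (H) are strict, and $\|\mathbf G\|\le C(1+\hat\Gamma)$.*

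### 2.5 Proof of Theorem 1.1

Suppose first that $\mu<1$ on $[0,z_c)$. Decomposing an animal along a self-avoiding path gives $\chi\le g+(g_1^2/g_2)\sum_{n\ge1}c_np^n$, where $c_n$ counts self-avoiding walks. Their growth rate is less than $s-1$. So $\chi$ is bounded, and the theorem is trivial.

Otherwise $z_0$ exists. Both $\mu$ and $\hat\Gamma$ are continuous for $z<z_c$, the latter uniformly in $k$. By Propositions 2.2 and 2.3, the set of $z\in[z_0,z_c)$ satisfying (H) contains $z_0$ and is open and closed. It is therefore the whole interval.

There $g_2=p/z$ is bounded, so Proposition 2.1 gives $|\hat G_z|\le C/(1-D)$. For $z\le z_0$ the same bound follows from $|\hat G_z|\le\chi(z_0)$. Combining it with $|\hat G_z|\le\chi(z)$ proves the first claim. Since $G_z\uparrow G_{z_c}$ with bounded $\ell^2$ norms, the second claim follows. ∎

## 3 The non-backtracking expansion

Removing the pivotal bonds of an animal with two marked vertices leaves an ordered list of *sausages*. A *bead* of order $N\ge0$ from $0$ to $x$ is a sequence $(A_0,f_1,A_1,\dots,f_N,A_N)$ of animals and directed bonds. The marked vertices of $A_i$ are $f_i^+$ and $v_i=f_{i+1}^-$, with the conventions $f_0^+=0$ and $v_N=x$. We require that:

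1. $A_0$ is a single sausage;
2. for $i\ge1$, the last sausage of $A_i$ shares a vertex with $A_{i-1}$, and no other sausage of $A_i$ does;
3. $f_i\notin A_{i-1}\cup A_i$ for $1\le i\le N$, and $f_{i+1}\ne\bar f_i$ for $1\le i<N$.

The weight of the bead is $w=(-1)^Nz^{N+\sum_i|A_i|}/g_2$. It is *trivial* if $N=0$ and $x=0$. Define

$$\Xi_0=\sum_{\text{nontrivial}}|w|,\qquad \Xi_0^-=\sum_{N\text{ odd}}|w|,\qquad \Xi_2^-=\sum_{N\text{ odd}}|w|\,|x|^2 .$$

Put $f_0=(\iota,0)$ and $f_{N+1}=(x,x+\iota')$. Let $M_{\iota\iota'}(k)$ be the sum of $we^{ik\cdot x}$ over the beads for which $(f_i,A_i,f_{i+1})$ is a line for all $0\le i\le N$.

For a nontrivial bead this condition has the form $\iota\in\mathcal I$, $\iota'\in\mathcal I'$, for two sets of allowed directions. If $N\ge1$, each set omits at least one direction.

*Proof of Proposition 2.1.* Consider a line $(f_0,A,f)$. Either $A$ is a single sausage, or it consists of a sausage $A_0$, a pivotal bond $f_1$, and an animal $B$ that is vertex-disjoint from $A_0$. In the second case $(f_0,A_0,f_1)$ and $(f_1,B,f)$ are lines. Conversely, any such disjoint pair gives a line.

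Write $\mathbb 1[B\cap A_0=\varnothing]=1-\mathbb 1[B\cap A_0\ne\varnothing]$. In the first term, the line $(f_1,B,f)$ is summed freely. In the second, let $A_1$ be the part of $B$ up to and including its first sausage that meets $A_0$. Either $A_1=B$, or there remain a bond $f_2$ and an animal disjoint from $A_1$, and we repeat the step.

The remainder after $N$ steps is at most a constant times $\chi(z)$ times the absolute weight of the beads of order $N$. It therefore tends to zero, and we obtain $\mathbf G=pR+pRM\mathbf G$.

The same expansion without the two outer bonds gives the formula for $\hat G_z$. There $h$, $u$ and $u'$ are sums over beads with one or both outer conditions omitted. The trivial beads contribute at most $g/g_2\le\kappa^2$ to each. ∎

## 4 The diagrammatic bounds

### 4.1 Cutting lines

The *path* of a line $(e,A,f)$ consists of $e$, a shortest path in $A$ from $e^+$ to $f^-$ chosen by a fixed rule, and $f$. It is non-backtracking.

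Attach each component of the remaining bonds of $A$ to the first path vertex it contains, and call the attached animals *ribs*. Cutting the path at some interior vertices produces shorter lines and one rib at each cut. Each such rib avoids two bonds at its root, so it contributes at most $g_2/g_2=1$ when summed.

Thus **the weight of lines with prescribed cuts is at most the product of the total weights of the pieces**. In particular, the lines with a given $m$-step path have total weight at most $p^m$.

### 4.2 Ladders

An *ear* is a sequence of four consecutive lines, the first nontrivial, whose concatenated path is non-backtracking. If the path is closed, we require this cyclically. The second line is the *rung*. The ends of the rung are labeled $v$ and $y$, in either of two orders if the rung is nontrivial. An ear is *final* if its rung is trivial.

A *ladder* of order $N\ge1$ consists of $N$ ears with rung labels $v_i,y_i$, such that:

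- the $i$th ear runs from $v_{i-1}$ to $y_{i-1}$;
- the last ear is final, and we put $x=v_N$;
- if $N\ge2$ and the rung of ear $N-1$ is a single bond, then the last ear is not a single bond.

Either $v_0=y_0=0$ or, for the animal model only, the ladder starts with a *polygon*. This consists of three lines $0\to v_0\to y_0\to0$, not all trivial, forming a cyclically non-backtracking path. The weight of a ladder is the product of its line weights, multiplied by $1/g_2$ if there is a polygon.

**Lemma 4.1.** *For $N\ge1$, the beads of order $N$ ending at $x$ have total absolute weight at most $\kappa^N$ times the weight of the ladders of order $N$ ending at $x$.*

*Proof.* We select trails $K_i$ and paths $P_i$ in each bead by a fixed rule. Let $K_0=\{0\}$ if $v_0=0$. Otherwise let $K_0$ be a closed trail in $A_0$ through $0$ and $v_0$.

For $i\ge1$, the trail $K_i$ starts with $f_i$, continues in $A_i$ through $v_i$, and ends at a vertex $w_i$ of $A_{i-1}$. The path $P_i$ runs in $A_{i-1}$ from $w_i$ until it first meets the part of $K_{i-1}$ in $A_{i-1}$, at a vertex $y_{i-1}$. Let $o$ be the entry point of the last sausage of $A_i$. There are three cases.

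1. *$v_i\notin A_{i-1}$.* By Menger's theorem, that sausage contains a trail from $o$ through $v_i$ to $A_{i-1}$. Stop it at the first vertex of $A_{i-1}$ after $v_i$.
2. *$o=v_i\in A_{i-1}$.* Take $w_i=v_i$.
3. *$o\ne v_i\in A_{i-1}$.* Take $w_i=v_i$. Of two bond-disjoint paths from $o$ to $v_i$, use one whose last bond is not the first bond of $P_i$.

In cases 1 and 2, the last bond of $K_i$ is not in $A_{i-1}$. So in every case, $K_i$ followed by $P_i$ is non-backtracking. If it is closed, this holds cyclically, because $f_i\notin A_{i-1}\cup A_i$.

Cutting this path at $v_i,y_i,w_i$ gives the four parts of an ear, where $y_N=v_N$. The restriction on the last ear holds because $f_N\notin A_{N-1}$. A closed $K_0$, suitably oriented, gives the polygon.

Attach each component of the remaining bonds of $A_i$ to a vertex of $K_i\cup P_{i+1}$ that it contains. Use the end of $K_i$ only when there is no other choice. Ribs at interior vertices turn the parts into lines, and one rib remains at each corner. These pieces determine the bead.

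The number of corner ribs is one more than the number of nontrivial lines, or equal to it if there is a polygon. Hence $|w|$ is the ladder weight times $\prod z^{|\mathrm{rib}|}/g_2$ over the corners.

Each corner rib avoids two bonds determined by the ladder, with at most two exceptions for each $i\ge1$. These are the rib of $A_i$ at the end of $K_i$ and the rib of $A_{i-1}$ at the start of $P_i$. Each of them avoids at least one such bond.

Sum these pairs first, in the order $i=1,\dots,N$. If the other pieces of $A_i$ contain a bond at $w_i$ besides the last bond of $K_i$, then the first rib avoids two bonds. By the attachment rule, this always happens in case 3. Otherwise we are in case 1 or 2, and the second rib avoids a second bond, namely the last bond of $K_i$. Either way the pair contributes at most $g_1/g_2\le\kappa$. All other ribs contribute at most $1$. ∎

Similarly, the nontrivial beads of order $0$ have weight at most $1/g_2$ times that of the cyclically non-backtracking loops made of two nontrivial lines.

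### 4.3 The spatial weight

For an ear, let $a$, $r$ and $b$ be the displacements along its first line, its rung, and its last two lines together. Define

$$U=\big(-a\cdot b-\tfrac12\,r\cdot(a+b)\big)_+ .$$

**Lemma 4.2.** *In the sum over ladders of order $N$, the factor $|x|^2$ may be replaced, as an upper bound, by $\frac12(|v_0|^2+|y_0|^2)+\sum_{i=1}^NU_i$.*

*Proof.* Put $m_0=(v_0+y_0)/2$, and let $m_i$ be the difference between the midpoints of rungs $i$ and $i-1$. Then $x=\sum_{i=0}^Nm_i$.

Fix $i$. Reflect all ears after the $i$th through the point $(v_i+y_i)/2$, and exchange the labels $v_i$ and $y_i$. For $i=0$, make the exchange by reversing the polygon. This is a weight-preserving involution on ladders. It negates $m_j$ for $j>i$ and fixes the other $m_j$. Therefore the cross terms in $|x|^2$ sum to zero.

For $i\ge1$ we have $m_i=(a_i-b_i)/2$ and $a_i+r_i+b_i=y_{i-1}-v_{i-1}$. With $r_0=y_0-v_0$, this gives

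$$|m_i|^2=\tfrac14\big(|r_{i-1}|^2-|r_i|^2\big)-a_i\cdot b_i-\tfrac12r_i\cdot(a_i+b_i).$$

The first term telescopes, and $r_N=0$. Finally, $|m_0|^2+\frac14|r_0|^2=\frac12(|v_0|^2+|y_0|^2)$. ∎

Expand $a,r,b$ into unit steps. Then $U$ is at most the number of pairs of opposite steps lying in two different parts among $a,r,b$, where pairs involving the rung count $\frac12$.

Cut out such a pair and translate the remaining pieces together. This costs a factor $sp^2$ and leaves the endpoint of the ear unchanged. What remains is an unweighted diagram with two more lines and two places where backtracking may occur.

## 5 Numerical bounds: proof of Proposition 2.2

All numbers in this section are evaluated at $d=13$ and $p=1.048/25=0.04192$. By Appendix A, they are upper bounds for every $d\ge13$.

### 5.1 A general estimate

Let $\beta_n(x)$ count non-backtracking $n$-step walks from $0$ to $x$. Suppose a walk of length $m$ can be divided into the lines of a diagram in $q(m)$ ways, counted with multiplicity.

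For $m\le7$, cut at every vertex. For $m\ge8$, cut after each of the first eight steps. What remains is a sum of convolutions of $\Gamma$ and $\Gamma-\delta_0$. It equals $\sum_rc_r\Gamma^{*r}$, where

$$\sum_{n\ge0}q(8+n)\zeta^n=\sum_rc_r(1-\zeta)^{-r}.$$

Indeed, the two identities are the same calculation, with $(1-\zeta)^{-1}$ in place of $\Gamma$. All $c_r$ below are positive.

If the first eight steps are non-backtracking, they are bounded pointwise by $p^8\beta_4*\beta_4$. If backtracking is allowed at one place, this holds with an extra factor $25/24$, by (A.1). In general they are bounded by simple random walk.

By Fourier inversion and (H), the diagram is therefore at most

$$\sum_{m\le7}q(m)\,n_m\,p^m+\sum_rc_r\,t_r . \tag{5.1}$$

Here $n_m$ bounds the number of admissible walks, and $t_r$ bounds $p^8\int\hat\beta_4^{\,2}\,\hat\Gamma^r$. In the three cases just described we use $t_r$, $\frac{25}{24}t_r$, and a bound $t_r^\circ$ on $\int(spD)^8\hat\Gamma^r$, respectively. Appendix A gives:

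| $r$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $t_r$ | 0.000227 | 0.000602 | 0.00223 | 0.0113 | 0.085 | 1.59 |
| $t_r^\circ$ | 0.00056 | 0.00128 | 0.0040 | 0.0173 | 0.116 | 2.03 |

At $z=z_0$ we first replace $\Gamma$ by its pointwise upper bound $\sum_n(s-1)^{-n}\beta_n$. Its transform is $\frac{s-2}{s-1}(1-D)^{-1}$, which satisfies the bound in (H). So the same estimates apply.

The values of $n_m$ for walks from $0$ to $y$ are as follows. Entries not listed are zero.

| Row | Walks | $m$ | $n_m$ |
|---|---|---|---|
| 1 | closed, cyclically non-backtracking | 4, 6 | 624, 56784 |
| 2 | non-backtracking, $y$ odd | 1, 3, 5, 7 | 1, 24, 2760, 438120 |
| 3 | arbitrary, $y\ne0$ even | 2, 4, 6 | 2, 312, 60840 |
| 4 | closed, two given places unrestricted | 2, 4, 6 | 26, 1274, 102986 |
| 5 | arbitrary, $y$ odd | 1, 3, 5, 7 | 1, 75, 9010, 1455755 |
| 6 | arbitrary, closed | 0, 2, 4, 6 | 1, 26, 1950, 234260 |

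### 5.2 Bounds on ears

Put $X=(1-\zeta)^{-1}$. After a pair of steps is removed as in Section 4.3, the counts for final ears have generating function $X^2\cdot2X^3$. For general ears it is

$$2X^5(2X-1)+X^2\big(X^4+2(X-1)X^3\big)=7X^6-4X^5 .$$

This gives $q_3$ and $q_4$ in the next table. For these two counts, (5.1) is multiplied by $sp^2$.

| Diagram | $q(m)$ | $c_1,c_2,\dots$ |
|---|---|---|
| final ear | $q_1=\binom{m+1}2$ | 28, 7, 1 |
| ear | $q_2=2\binom{m+2}3-\binom{m+1}2$ | 140, 49, 13, 2 |
| final ear, weight $U$ | $q_3=2\binom{m+4}4$ | 660, 240, 72, 16, 2 |
| ear, weight $U$ | $q_4=7\binom{m+5}5-4\binom{m+4}4$ | 4224, 1830, 696, 220, 52, 7 |
| polygon | $q_5=\binom{m+2}2$ | 36, 8, 1 |
| two-line loop | $q_6=m-1$ | 6, 1 |

For a closed weighted ear, we start the eight steps at the place of one removed step. Only one unrestricted place can then lie among them, so row 4 and $\frac{25}{24}t_r$ apply.

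For the closed final ear, $U=|a|^2$, and we treat lengths 4 and 6 directly. Let $x_j$ denote the $j$th vertex of the loop.

- A square gives $\sum_j(5-j)|x_j|^2=12$.
- Per site there are $d(d-1)$ planar hexagons, $12\binom d3$ bent ones and $4\binom d3$ skew ones. Averaged over root and orientation, $\sum_j(7-j)|x_j|^2$ equals $44$, $100/3$ and $36$ for these three shapes. The overall mean is $34+30/(8d-13)\le35$.

Closed final ears weighted by $U$ therefore contribute at most

$$12\cdot624p^4+35\cdot56784p^6+sp^2\big(420\cdot102986p^6+\tfrac{25}{24}\cdot0.80566\big)\le0.083 .$$

The other evaluations of (5.1) follow. Where several rows are listed, we take the maximum. A *free* ear has no non-backtracking condition between its lines.

| Quantity | Count; rows; tail | Bound |
|---|---|---|
| closed final ears | $q_1$; 1; $t$ | 0.0386 |
| final ears | $q_1$; 1–3; $t$ | 0.0735 |
| final ears other than a single bond | as above, without $m=1$ | $E=0.040$ |
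| closed ears | $q_2$; 1; $t$ | $\lambda_0=0.199$ |
| ears | $q_2$; 1–3; $t$ | $\lambda=0.214$ |
| free ears | $q_2$; 3, 5, 6; $t^\circ$ | $\lambda_*=0.753$ |
| final ears, weight $U$ | $q_3$; 3, 5; $t^\circ$ | $Y=0.128$ |
| closed ears, weight $U$ | $q_4$; 4; $\frac{25}{24}t$ | $W_0=1.39$ |
| ears, weight $U$ | $q_4$; 3, 5; $t^\circ$ | $W=1.68$ |
| free ears, weight $U$ | $q_4$; 3, 5, 6; $t^\circ$ | $W_*=2.07$ |
| polygons | $q_5$; 1; $t$ | 0.053 |
| two-line loops | $q_6$; 1; $t$ | 0.0093 |
| lines to a given neighbor, other than the bond | $q=1$ for $m\ge3$; 2; $t$ | $\delta=0.0025$ |

The constants $Y$ and $W$ also dominate the closed cases. Hence each bound for non-closed ears holds uniformly in the endpoint.

### 5.3 Summing the ladders

Consider the last two ears of a ladder. If the last one is a single bond, of weight $p$, then the preceding rung joins two neighbors and is not itself a single bond.

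Replace that rung by the single bond with the same ends. This gives a free ear with the same $U$, at a cost of at most $\delta/p$. The last two ears therefore have mass and total $U$-weight at most

$$\lambda E+\delta\lambda_*\le P:=0.0105,\qquad WE+\delta W_*+\lambda Y\le V:=0.1 .$$

For $N=2j+3$, ladders without a polygon have mass at most $\lambda_0\lambda^{2j}P$. By Lemma 4.2, their second moment is at most

$$\lambda^{2j}\big(W_0P+\lambda_0V+2j(\lambda_0/\lambda)WP\big).$$

Multiply by $\kappa^{N-1}$ and sum over $j$, using $\kappa^2\le1.09$ and $(\kappa\lambda)^2\le0.05$. The two sums are at most $0.0024$ and $0.0416$.

For the ears following a polygon, replace $\lambda_0,W_0$ by $\lambda,W$. Including $N=1$, the corresponding sums over odd $N$ are at most $0.0761$ and $0.175$. By reversal symmetry, polygons weighted by $\frac12(|v_0|^2+|y_0|^2)$ contribute at most $0.083$.

For the animal model we also have $g_2\ge2$. To see this, count animals obtained by choosing bonds at $0$ and then further bonds at their other ends. This gives $g_2\ge(1+z(1+z)^{s-1})^{s-2}$. If $g_2<2$, then $\mu\ge1$ forces $z>1/(2s-2)$, and the right side exceeds $2$, a contradiction.

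Lemma 4.1 now yields

$$\begin{aligned}
\Xi_0^-/\kappa&\le0.0386+0.0024+\tfrac12(0.053)(0.0761)\le0.0431,\\
\Xi_2^-/\kappa&\le0.083+0.0416+\tfrac12(0.083\cdot0.0761+0.053\cdot0.175)\le0.133 .
\end{aligned}$$

The nontrivial beads of even order contribute at most

$$\tfrac12(0.0093)+\big(1+\tfrac12\cdot0.053\big)\frac{1.09P}{0.95}\le0.0171.$$

Hence $\Xi_0\le0.0625$. ∎

## 6 The analysis: proof of Proposition 2.3

### 6.1 A matrix inequality

By symmetry, $S$ is an eigenvector of $M(0)$. Call its eigenvalue $m$. Write $u\in\mathbb C^s$ as $u=\alpha S+u^\perp$ with $u^\perp\perp S$.

**Lemma 6.1.** *We have $m\ge(s-1)\big(1-\varepsilon-(1-\frac1s)\Xi_0^-\big)$, and*

$$u^*M(k)u\le\Big(\frac ms+\Xi_2^-(1-D)\Big)|S^*u|^2-\Big(1-2\varepsilon-\frac{s}{d-1}\Xi_0\Big)\|u^\perp\|^2 .$$

*Proof.* The trivial beads give a constant matrix with zero diagonal. Its entries are $g_\parallel/g_2$ for opposite directions and $g_\perp/g_2$ otherwise. By (2.1), its eigenvalue $m_0$ on $S$ is at least $(s-1)(1-\varepsilon)$. Its other eigenvalues are $-g_\parallel/g_2$ and $(g_\parallel-2g_\perp)/g_2$, both at most $-1+2\varepsilon$.

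For a nontrivial bead put $\theta=|\mathcal I|/s$ and $\theta'=|\mathcal I'|/s$. Then $m=m_0+s\sum w\theta\theta'$. For negative beads $\theta,\theta'\le1-1/s$, which proves the first claim.

The bead contributes $ws^2Z$ to $u^*Mu$, where

$$Z=\operatorname{Re}\big[\,\overline{(\theta\alpha+\phi)}\,(\theta'\alpha+\phi')e^{ik\cdot x}\big],\qquad \phi=\frac1s\sum_{\iota\in\mathcal I}u_\iota^\perp ,$$

and $\phi'$ is defined in the same way from $\mathcal I'$. Let $\langle\cdot\rangle$ denote the average over the images of the bead under signed permutations of the axes.

This group acts on $S^\perp$ through two inequivalent irreducible representations, of dimensions $d$ and $d-1$. Schur orthogonality gives

$$\langle\phi\rangle=0,\qquad\langle|\phi|^2\rangle\le\theta(1-\theta)\nu^2,\qquad \nu^2:=\frac{\|u^\perp\|^2}{s(d-1)},$$

and likewise for $\phi'$. Also

$$\Delta:=\langle1-\cos k\cdot x\rangle\le|x|^2(1-D),\qquad\langle|e^{ik\cdot x}-1|^2\rangle=2\Delta.$$

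By Cauchy–Schwarz, $\langle Z\rangle=\theta\theta'|\alpha|^2(1-\Delta)+\mathcal E$, where

$$|\mathcal E|\le|\alpha|\nu\sqrt{2\Delta}\Big(\theta\sqrt{\theta'(1-\theta')}+\theta'\sqrt{\theta(1-\theta)}\Big)+\nu^2\sqrt{\theta\theta'(1-\theta)(1-\theta')} .$$

For a negative bead, bound the first term by $|\alpha|^2\Delta\,[\theta(1-\theta')+\theta'(1-\theta)]+\theta\theta'\nu^2$. This gives

$$\theta\theta'|\alpha|^2-\langle Z\rangle\le|\alpha|^2\Delta+\nu^2 .$$

For a positive bead, the first term is at most $|\alpha|\nu\sqrt{2\Delta\theta\theta'}\le\theta\theta'|\alpha|^2\Delta+\nu^2/2$. This gives

$$\langle Z\rangle-\theta\theta'|\alpha|^2\le\nu^2.$$

Summing over beads proves the second claim. ∎

### 6.2 Improvement of the bounds

**The bound on $\mu$.** Proposition 2.1 gives $\hat\Gamma(0)=1+s/(1/p-m)$. Since $\hat\Gamma(0)>1$, we have $m<1/p$. Moreover $\varepsilon\le0.00192$ and $(1-1/s)\kappa\le1.004$. Lemma 6.1 therefore gives

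$$\mu<(1-0.00192-1.004\cdot0.0431)^{-1}<1.048 .$$

**The bound on $\hat\Gamma$.** Put

$$\tau=0.86p,\qquad\mu_*=\frac{sp}{1+\tau},\qquad\eta=\frac1{\mu_*}+\Xi_2^-(1-D).$$

We have $2\varepsilon+\frac{13}6\Xi_0\le0.14$ and $m<1/p$. Hence Lemma 6.1 implies

$$M\le\bar M:=\eta SS^*-0.86\,I$$

as Hermitian matrices.

Define $Q(M)=R/p+SS^*-M$ and $F(M)=S^*Q(M)^{-1}S$. Both $\|SS^*-M\|$ and $\|SS^*-\bar M\|$ are at most $0.4s$, whereas $1/p\ge0.91s$. So $Q$ is invertible on the segment from $M$ to $\bar M$, with bounded inverse.

Along this segment, the derivative of $F$ is $(Q^{-1}S)^*(\bar M-M)Q^{-1}S\ge0$. Thus $F(M)\le F(\bar M)$. The rank-one resolvent formula gives, with $Q=Q(M)$,

$$\hat\Gamma\,(1-F(M))=1,\qquad \mathbf G=Q^{-1}+\hat\Gamma\,Q^{-1}SS^*Q^{-1}. \tag{6.1}$$

It remains to compute $F(\bar M)$. Put $v=(D-\tau)/(1-\tau)$ and $\xi=(1-\tau)\mu_*\Xi_2^-$. Since $R^2=I$, we have $S^*(R/p+0.86I)^{-1}S=\mu_*v$. Therefore

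$$1-F(\bar M)=\frac{(1-v)(1-\xi v)}{1-(\eta-1)\mu_*v}.$$

The assumptions give

$$1\le\mu_*\le1.054,\qquad \xi\le0.142,\qquad |\eta-1|\le0.3,\qquad (1-\tau)\tfrac{s}{s-1}\le1.0056 .$$

So $1-F(\bar M)>0$ for $k\ne0$, and

$$0<\frac s{s-1}(1-D)\,\hat\Gamma\le1.0056\Big(1+\frac{v(\mu_*-1+\xi v)}{1-\xi v}\Big).$$

If $v\ge0$, then $v\le D$, and the right side is at most

$$1.0056+0.0544D+0.151D^2+0.025D^3 .$$

On $[0,1]$ this is smaller than $1.02+0.22D^2$ by at least $0.001$.

If $v<0$, then $|v|\le1.04(|D|+0.04)$, and the right side is at most

$$1.0056(1+0.142v^2)\le1.007+0.2D^2.$$

So (H) holds strictly. The bound on $\|\mathbf G\|$ follows from (6.1). ∎

## Appendix A. Random-walk quantities

### A.1 Walk counts

With $J=sD$, we have $\hat\beta_1=J$, $\hat\beta_2=J^2-s$, and $\hat\beta_{n+1}=J\hat\beta_n-(s-1)\hat\beta_{n-1}$ for $n\ge2$. Cancelling backtracks gives, for $1\le i<j$,

$$\beta_i*\beta_j=\beta_{i+j}+(s-2)\sum_{l=1}^{i-1}(s-1)^{l-1}\beta_{i+j-2l}+(s-1)^i\beta_{j-i}. \tag{A.1}$$

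For $i=j$, the last term is replaced by $s(s-1)^{i-1}\delta_0$. Hence $\beta_i*\beta_{8-i}\le\frac{s-1}{s-2}\,\beta_4*\beta_4$ pointwise.

For $d=13$, the values $\beta_4(0),\beta_6(0),\beta_8(0)$ are $624$, $71760$ and $11391120$. The rows of Section 5.1 are obtained as follows.

- Row 1 consists of $s(s-2)$ and $s(s-2)(4s-13)$.
- Row 4 follows from (A.1), and row 6 counts all closed walks.
- For a neighbor $y$, rows 2 and 5 are closed-walk counts divided by $s$.
- For other $y$, the number of walks is at most $m!\,d^j/j!$, where $j=(m-|y|_1)/2$. This gives row 3, and it lies below row 2 when $|y|_1\ge3$ is odd.

### A.2 Monotonicity in the dimension

Consider closed walks of length $N\le22$ with non-backtracking imposed at specified places. Sorting them by the number $j\le N/2$ of axes used writes their number as

$$\sum_ja_j\,d(d-1)\cdots(d-j+1),$$

where $a_j\ge0$ does not depend on $d$. Divide by $s^N$. Passing from $d$ to $d+1$ multiplies the $j$th term by at most $e^{-2x}/(1-x)$, where $x=j/(d+1)\le11/14$. This factor is at most $1$.

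Since also $sp\le1.048\cdot\frac{26}{25}$, all short-walk terms in (5.1) are bounded by their values at $d=13$.

### A.3 The tails

For even $N\ge8$, put

$$\pi_N=\int D^N,\qquad \omega_N=s^{-8}\int\hat\beta_4^{\,2}D^{N-8}\le\pi_N .$$

The odd moments vanish. We have $\pi_{2n}=\binom{2n}n\sigma_n/s^{2n}$, where $\sigma_n$ is the sum of the squared multinomial coefficients. It satisfies

$$\sigma_0=1,\qquad n\sigma_n=\sum_{j=1}^n\big((d+1)j-n\big)\binom nj^2\sigma_{n-j}.$$

For $d=13$, we have $s^{-4}\hat\beta_4=D^4-\frac{76}{676}D^2+\frac{650}{456976}$. This gives the following upper bounds, which hold for all $d\ge13$ by Appendix A.2.

| $N$ | 8 | 10 | 12 | 14 | 16 | 18 | 20 | 22 |
|---|---|---|---|---|---|---|---|---|
| $10^7\pi_N$ | 1812.5 | 534.9 | 185.3 | 72.78 | 31.68 | 15.00 | 7.620 | 4.111 |
| $10^7\omega_N$ | 665.4 | 231.9 | 90.70 | 38.85 | 18.01 | 8.944 | 4.716 | 2.620 |

**Lemma A.1.** *For $d\ge13$ and even $N\ge24$, we have $\pi_N\le291N^{-13/2}$ and $\omega_N\le231N^{-13/2}$.*

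*Proof.* For the modified Bessel function $I_0$,

$$e^{-x}I_0(x)=\frac1{\pi\sqrt2}\int_0^2e^{-xu}u^{-1/2}(1-u/2)^{-1/2}\,du .$$

The function $e^{0.35u}-(1-u/2)^{-1/2}$ changes sign once on $(0,2)$, from positive to negative. Its integral against $e^{-xu}u^{-1/2}$ is positive at $x=2.35$, because

$$e^{-2.35}I_0(2.35)<0.2802<\operatorname{erf}(2)/\sqrt{4\pi}.$$

It is therefore positive for all larger $x$. Consequently $e^{-x}I_0(x)\le(2\pi(x-0.35))^{-1/2}$ for $x\ge2.35$.

Now use $\pi_N=2\int D_+^N$ and $D_+^N\le(N/eT)^Ne^{TD}$ with $T=N+9$. For $d\in\{13,14\}$ this gives

$$\pi_N\le2e^9(1+9/N)^{-N}\Big(\frac d{2\pi(N+9-0.35d)}\Big)^{d/2}.$$

For $d=13$, the right side times $N^{13/2}$ decreases for $N\ge24$, and it is below $291$ at $N=24$. For $d=14$, it is below $175$. Since $\pi_N$ decreases in $d$ by Jensen's inequality, this settles all $d\ge14$.

Finally, for $d=13$ and $D^2\ge0.045$ we have $|s^{-4}\hat\beta_4|\le(25/26)^3D^4$. Hence

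$$\omega_N\le(25/26)^6\pi_N+0.045^{(N-8)/2}\le231N^{-13/2}.\qquad∎$$

By convexity, $(1.02+0.22D^2)^r\le1.02^r+(1.24^r-1.02^r)D^2$. Expanding $(1-D)^{-r}$ in (H) shows that, for $r\le6$,

$$p^8\int\hat\beta_4^{\,2}\hat\Gamma^r\le1.048^8\,1.04^{8-r}\sum_{n\ge0\text{ even}}\binom{n+r-1}{r-1}\Big[1.02^r\omega_{n+8}+(1.24^r-1.02^r)\,\omega_{n+10}\Big].$$

Inserting the table and Lemma A.1 gives the values $t_r$ of Section 5.1. Replacing $\omega$ by $\pi$ gives $t_r^\circ$.
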